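\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title{Painlev\'e Joyce structures via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridgeland and Del Monte determined the Pleba\'nski functions, linear Joyce connections and tau functions of the Joyce structures attached to the Painlev\'e III$_3$ and II equations. We give a shorter proof of their results. It rests on one formula, valid in both cases, which writes the Pleba\'nski function as a sum of local terms at the zeros of the quadratic differential and at the apparent singularity. The behaviour along the zero section then follows from a first-order expansion. No elliptic functions are used, and all calculations can be done by hand.
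\end{abstract}

\maketitle

\section{Introduction}

A Joyce structure on a complex manifold $M$ is a pencil of flat non-linear connections on its tangent bundle, encoded by a single function $W$, the Pleba\'nski function. The notion comes from Donaldson-Thomas theory \cite{B1}. Examples arise from isomonodromic deformations when $M$ is a space of quadratic differentials \cite{B2,BM,DMo,Moy}.

The example related to Painlev\'e I was worked out in \cite{BM}. Bridgeland and Del Monte \cite[Theorems 3.1 and 3.2]{BDM} treated those related to Painlev\'e III$_3$ and II. They express the fibre co-ordinates as incomplete elliptic integrals, push the flows forward, and obtain an auxiliary transcendental potential. They then identify $W$ by comparing the fourth derivatives of this potential with those of a given rational function, using a change of variables result from \cite{BM}. To reach the zero section they uniformise the spectral curve and substitute Laurent series of Weierstrass functions.

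The purpose of this paper is to prove both theorems without any of these steps. Each example comes from an equation $\psi''=Q\psi$, where $Q=\e^{-2}Q_0+\e^{-1}Q_1+Q_2$ has an apparent singularity at $x=q$ with residue $-(\e^{-1}p+\rho)$. We show that
\begin{equation}\label{W}
W=\sum_{Q_0(a)=0}\frac{2Q_1(a)^3-Q_1(a)Q_0''(a)}{24\,Q_0'(a)^2}-\frac{\rho}{2p}-\frac{Q_0'(q)}{12p^3}.
\end{equation}
The reason is that the periods of $\sqrt{Q}\,dx$ are conserved by the flows up to $O(\e)$. This identifies the gradient of $W$ along the fibres with the periods of an explicit differential. The Riemann bilinear relation turns the gradient into a sum of residues, and each residue is a total derivative.

Several ingredients are borrowed. The closest in spirit is the work of Moy \cite{Moy}, who describes isomonodromic flows and hyperk\"ahler forms by pairing variations of $\sqrt Q\,dx$ and evaluating the pairings by residues. The pole orders treated there do not include our two cases. That the gradient of a heavenly potential occurs in the expansion of twistor functions is well known \cite{DMa}; see \cite{AP,Tu} for such expansions for Joyce structures. We follow \cite{BM,BDM} for the Lax pairs and the abelian holonomy map, and \cite{BM} in viewing the linear Joyce connection as a linearisation of the flows. Sums over branch points like that in \eqref{W} are familiar from topological recursion \cite{EO}, but we have not found \eqref{W} itself in the literature.

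\subsection*{Plan of the paper}
Section \ref{sec:results} gives the definitions and states the two theorems. Section \ref{sec:prelim} collects what we need about the spectral curves and the flows. Formula \eqref{W} is proved in Section \ref{sec:res}, and is evaluated for Painlev\'e III$_3$ and II in Sections \ref{sec:three} and \ref{sec:two}. The tau functions are computed in Section \ref{sec:tau}.

\section{Statement of results}\label{sec:results}

Our definitions are those of \cite{BDM}, specialised to $\dim M=2$.

\subsection{Joyce structures and Pleba\'nski functions}
Let $(z_1,z_2)$ be period co-ordinates on $M$, and $(\theta_1,\theta_2)$ the induced linear co-ordinates on the fibres of $X=T_M$. Put $X^\#=X/(2\pi i\bZ)^2$. Subscripts on $W$ denote derivatives in the $\theta_i$. The flows of a Joyce structure are
\begin{equation}\label{flows}
\frac{\partial}{\partial z_i}+\frac1\e\frac{\partial}{\partial\theta_i}+\eta\, W_{i1}\frac{\partial}{\partial\theta_2}-\eta\, W_{i2}\frac{\partial}{\partial\theta_1},\qquad i=1,2,
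\end{equation}
where $\eta$ is a constant. The Pleba\'nski function $W$ is meromorphic on $X^\#$, odd in $\theta$, homogeneous of degree $-1$ in $z$, and satisfies
\begin{equation}\label{heav}
\frac{\partial W_1}{\partial z_2}-\frac{\partial W_2}{\partial z_1}=\eta\,(W_{11}W_{22}-W_{12}^2).
\end{equation}
The flows determine $W$, because an odd, periodic, affine function of $\theta$ is zero.

\subsection{Restriction to the zero section}
When $W$ is regular along $\theta=0$, one defines a local function $S$ on $M$, up to a constant, and the linear Joyce connection $\nabla^J$ by
\begin{equation}\label{SJ}
\frac{\partial S}{\partial z_i}=W_i\big|_{\theta=0},\qquad
\nabla^J_{\partial/\partial z_i}\frac{\partial}{\partial z_j}=\eta\,W_{ij2}\big|_{\theta=0}\frac{\partial}{\partial z_1}-\eta\,W_{ij1}\big|_{\theta=0}\frac{\partial}{\partial z_2}.
\end{equation}

\subsection{Pencils of connections}
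In both examples $M$ is a space of quadratic differentials $Q_0(x)\,dx^2$ with parameters $(t,H)$. We put $s=\log t$ for Painlev\'e III$_3$ and $s=t$ for Painlev\'e II. Let
\[N=\{(t,H,q,p,r)\in M\times\bC^3: p^2=Q_0(q)\in\bC^*\},\]
with local co-ordinates $(s,H,q,r)$. A point of $N$ defines a pencil of connections $d-A(x)\,dx$, given below. Primes denote $x$-derivatives. If $\Psi'=A\Psi$, then $\psi=A_{12}^{-1/2}\Psi_1$ satisfies $\psi''=Q\psi$, where, with $L=A_{12}'/A_{12}$,
\[Q=-\det A+A_{11}'-LA_{11}+\tfrac14L^2-\half L'=\e^{-2}Q_0+\e^{-1}Q_1+Q_2.\]

Let $\Sigma$ be the compact genus one curve $y^2=Q_0(x)$, with involution $\sigma(x,y)=(x,-y)$. Set
\[\lambda=y\,dx,\qquad \vartheta=-\frac{Q_1\,dx}{2y},\qquad
\tilde\vartheta=\begin{cases}\vartheta&\text{for Painlev\'e III}_3,\\ \vartheta+x\,dx/(2y)&\text{for Painlev\'e II}.\end{cases}\]
Remove from $\Sigma$ the poles of $\lambda$ and the points $(q,\pm p)$. Call a cycle on the resulting surface \emph{admissible} if its homology class there is anti-invariant under $\sigma$. The admissible cycles define a subgroup $\Gamma\subset H_1(\Sigma,\bZ)$. Choose admissible $\gamma_1,\gamma_2$ giving a basis of $\Gamma$ with $\gamma_1\cdot\gamma_2>0$, and put
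\begin{equation}\label{periods}
z_i=\oint_{\gamma_i}\lambda,\qquad\theta_i=\oint_{\gamma_i}\tilde\vartheta,\qquad\eta=2\pi i\,(\gamma_1\cdot\gamma_2).
\end{equation}
The Joyce structure is obtained by writing the isomonodromic flows of $d-A\,dx$ in these co-ordinates. That they have the form \eqref{flows} is part of what we prove.

\begin{remark}\label{shift}
For Painlev\'e II we have $x\,dx/(2y)=\frac14\,d\log(x^2+\frac t2+y)$, so the periods of $\vartheta$ and $\tilde\vartheta$ differ by constants. This term only fixes the origin of the fibres. It is not displayed in \cite[Section 3]{BDM}, but it is the contribution of $\theta_\alpha=\frac12$ in \cite[Section 7]{BDM}. Our zero section is exactly the locus $\theta_t=\theta_H=0$ studied there.
\end{remark}

\subsection{Tau functions}
Consider the 2-forms
\[\Omega_0=-\eta^{-1}dz_1\wedge dz_2,\qquad 2i\Omega_I=\eta^{-1}(dz_1\wedge d\theta_2-dz_2\wedge d\theta_1).\]
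Let $\Omega_\infty$ be the 2-form which equals $-\eta^{-1}d\theta_1\wedge d\theta_2$ on the fibres and annihilates the flows \eqref{flows} with $\e=\infty$. Put $\Omega_1=\Omega_0+2i\Omega_I+\Omega_\infty$. Given primitives of these four forms, the tau function of \cite{B3} is defined by
\begin{equation}\label{tau}
d\log\tau=\Theta_0+2i\Theta_I+\Theta_\infty-\Theta_1.
\end{equation}
Let $E=\sum z_i\,\partial/\partial z_i$, and let $Y^\#$ be the locus $r=0$. The choices made in \cite[Section 8]{BDM} are
\begin{equation}\label{prim}
\Theta_0=i_E\Omega_0+H\,ds,\qquad\Theta_I=i_E\Omega_I,\qquad\Theta_\infty|_{Y^\#}=0,\qquad\Theta_1=-\eta^{-1}x_1\,dx_2.
\end{equation}
Here $(x_1,x_2)$ are logarithmic Fock-Goncharov co-ordinates of the connection at $\e=1$, with $\Omega_1=-\eta^{-1}dx_1\wedge dx_2$. As in \cite{BDM}, this Darboux pair is part of the data defining $\tau$. We use no other property of it.

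\subsection{Painlev\'e III$_3$ case}
Here $M=\{(t,H):t(H^2-4t)\ne0\}$ and
\[A=\frac1x\mat r00{-r}+\frac1{\e x}\mat{pq}{1-q/x}{tx-1/q}{-pq},\qquad Q_0=\frac{tx^2+Hx+1}{x^3},\]
\[Q_1=\frac{pq}{x^2}\Big(2r-\frac q{x-q}\Big),\qquad Q_2=\frac3{4(x-q)^2}-\frac{x+rq}{x^2(x-q)}+\frac{r^2}{x^2}.\]

\begin{thm}[{\cite[Theorem 3.1]{BDM}}]\label{thmIII}\leavevmode
\begin{itemize}
\item[(i)] The isomonodromic flows define a Joyce structure with Pleba\'nski function
\[W=\frac{pq}{6(H^2-4t)}\big(tq+(H+6tq)r+(6H+12tq)r^2+8p^2q^2r^3\big).\]
\item[(ii)] $W$ is regular along $\theta=0$, and $S=-\frac1{24}\log(H^2-4t)$.
\item[(iii)] The functions $s=\log t$ and $H$ are flat co-ordinates for $\nabla^J$.
\item[(iv)] For the primitives \eqref{prim},
\[d\log(\tau|_{Y^\#})=-H\,ds+p\,dq+d(4H+2qp)+\frac1{4\pi i}\,x_1dx_2.\]
\end{itemize}
\end{thm}

\subsection{Painlev\'e II case}
Here $M=\{(t,H):H(t^2-8H)\ne0\}$ and
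\[A=\mat r0{-2r(x+q)-1}{-r}+\frac1\e\mat{x^2+p-q^2}{x-q}{(x+q)(t-2p+2q^2)}{-x^2-p+q^2},\]
\[Q_0=x^4+tx^2+2H,\qquad Q_1=2pr-\frac p{x-q},\qquad Q_2=\frac3{4(x-q)^2}-\frac r{x-q}+r^2.\]
We write $\infty_\pm\in\Sigma$ for the points at infinity where $y\sim\pm x^2$.

\begin{thm}[{\cite[Theorem 3.2]{BDM}}]\label{thmII}\leavevmode
\begin{itemize}
\item[(i)] The isomonodromic flows define a Joyce structure with Pleba\'nski function
\[W=\frac{p\,\big(-tq-2r(2t^2+3q^2t-12H)+12r^2q(4H-t^2-q^2t)-8r^3p^2t\big)}{48H(t^2-8H)}.\]
\item[(ii)] $W$ is regular along $\theta=0$, and $S=-\frac1{48}\log\big(H^2(8H-t^2)\big)$.
\item[(iii)] The functions $t$ and $H-\frac18t^2$ are flat co-ordinates for $\nabla^J$.
\item[(iv)] For the primitives \eqref{prim},
\[d\log(\tau|_{Y^\#})=-H\,dt+p\,dq+\frac13\,d(2tH-qp)+\frac1{2\pi i}\,x_1dx_2.\]
\end{itemize}
\end{thm}

\section{Spectral curves and linear systems}\label{sec:prelim}

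This section checks the basic properties of the construction above. They also appear in \cite{BDM}, and we include proofs to keep the argument self-contained. Derivatives of forms with respect to parameters are always taken at fixed $x$.

\subsection{Cycles and periods}
Let $\pi$ be the projection of the punctured curve to the punctured $x$-plane. The map $1+\sigma_*$ is $\pi_*$ followed by the transfer, which is injective. So a cycle is admissible exactly when its projection has winding number zero about $q$ and, for Painlev\'e III$_3$, about $0$.

The winding number about $q$ can be changed freely by adding loops around $(q,p)$. Hence $\Gamma=H_1(\Sigma,\bZ)$ and $\eta=2\pi i$ for Painlev\'e II. For Painlev\'e III$_3$, loops around the branch points $0,\infty\in\Sigma$ change the winding number about $0$ by $\pm2$. A circle enclosing $0$ and one zero of $Q_0$ lifts to a cycle with winding number $1$. Hence $\Gamma$ has index $2$, and $\eta=4\pi i$.

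For meromorphic 1-forms $\alpha,\beta$ on $\Sigma$ without residues, the Riemann bilinear relation \cite[Section III.3]{FK} reads
\begin{equation}\label{bil}
\langle\alpha,\beta\rangle:=\frac1\eta\Big(\oint_{\gamma_1}\!\alpha\oint_{\gamma_2}\!\beta-\oint_{\gamma_2}\!\alpha\oint_{\gamma_1}\!\beta\Big)=\sum\Res\Big(\beta\int\alpha\Big).
\end{equation}
The sum is over the points of $\Sigma$, and $\int\alpha$ is any local primitive.

The form $\partial_H\lambda$ is holomorphic, and $\partial_s\lambda$ has poles only over $x=\infty$. For Painlev\'e III$_3$, the parameter $\zeta=-1/(xy)$ at $\infty$ gives $\partial_H\lambda\sim d\zeta$ and $\partial_s\lambda\sim\zeta^{-2}d\zeta$. For Painlev\'e II, the parameter $\zeta=\mp1/x$ at $\infty_\pm$ gives $\partial_H\lambda\sim d\zeta$ and $\partial_s\lambda\sim\half\zeta^{-2}d\zeta$. In both cases $\langle\partial_H\lambda,\partial_s\lambda\rangle=1$. Thus the $z_i$ are local co-ordinates on $M$, and
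\begin{equation}\label{Om0}
\Omega_0=ds\wedge dH.
\end{equation}

Give $(x,t,H,q,p,r)$ the weights
\begin{equation}\label{weights}
(-2,4,2,-2,3,0)\ \text{ for Painlev\'e III}_3,\qquad\tfrac13(1,2,4,1,2,-1)\ \text{ for Painlev\'e II}.
\end{equation}
Then $\lambda$ has weight $1$ and $\tilde\vartheta$ has weight $0$, so this scaling is the one generated by $E$.

\subsection{Abelian holonomy map}
\begin{lemma}\label{hol}
The functions $e^{\theta_i}$ identify $N$ with a dense open subset of $X^\#$ for Painlev\'e II, and of an unramified double cover of $X^\#$ for Painlev\'e III$_3$. Rational functions on $N$ extend meromorphically.
\end{lemma}

\begin{proof}
Let $o\in\Sigma$ be $\infty_+$ or $\infty$ respectively. The form $\tilde\vartheta+dx/(2(x-q))$ has periods $\theta_i$ on the $\gamma_i$. Its only poles are simple ones at $(q,p)$ and $o$, with residues $1$ and $-1$. It therefore defines a holomorphic connection on $\mathcal O(o-(q,p))$. The Abel-Jacobi map $\Sigma\to\operatorname{Pic}^0(\Sigma)$ is an isomorphism, and varying $r$ adds an arbitrary holomorphic form. So $N$ is a dense Zariski open subset of the relative moduli space of line bundles with connection. Holonomy identifies the fibres of this space with $\operatorname{Hom}(H_1(\Sigma,\bZ),\bC^*)$. Restricting characters to $\Gamma$ gives the result.
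\end{proof}

\subsection{Isomonodromic flows}
Put $\mu=r+pq/\e$ for Painlev\'e III$_3$ and $\mu=r+p/\e$ for Painlev\'e II. For fixed $\e$, the matrix $A$ depends only on $(t,q,\mu)$. By the classical theory \cite{JM,JMU,PS}, there is a unique way to vary $(q,\mu)$ with $t$ that preserves the generalised monodromy. A vector field $V$ is isomonodromic exactly when
\begin{equation}\label{lax}
V(A)-B'+[A,B]=0
\end{equation}
for some matrix $B$, rational in $x$, with poles only at those of $A\,dx$.

\begin{prop}\label{iso}
The isomonodromic lifts of $\partial_s$ and $\partial_H$ to $N$ have the form $h+\e^{-1}v$, where $v$ is vertical over $M$, and $h$, $v$ and $b=B_{12}/A_{12}$ are independent of $\e$. In the co-ordinates $(s,H,q,r)$ the two fields $h$ are
\begin{equation}\label{h}
h_H=\partial_H,\qquad h_s=\begin{cases}\partial_s+2rq\,\partial_q&\text{for Painlev\'e III}_3,\\ \partial_s+r\,\partial_q&\text{for Painlev\'e II}.\end{cases}
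\end{equation}
In particular they commute and annihilate $r$.
\end{prop}

\begin{proof}
The lift of $\partial_H$ fixes $t,q,\mu$. It has $B=0$, and moves $r$ at a rate proportional to $\e^{-1}$. Now let $V$ be the lift of $\partial_s$.

For Painlev\'e III$_3$ write $xA=B-C$, with
\[B=\mat\mu{1/\e}{tx/\e}{-\mu},\qquad C=\frac1\e\mat0{q/x}{1/q}0,\qquad b=\frac{x^2}{x-q}.\]
Equation \eqref{lax} becomes $V(\mu)\operatorname{diag}(1,-1)-V(C)+[B,C]=0$. This says $V(q)=2\mu q$ and $V(\mu)=\e^{-2}(tq-1/q)$. Differentiating $(pq)^2=tq+H+1/q$ then gives
\[V(r)=-\frac{tq+2r(tq-1/q)}{2\e pq}.\]

For Painlev\'e II put $\kappa=(t+2q^2)/\e-2\mu$ and write $A=2(x-q)B+C$, with
\[B=\frac1{2\e}\mat{x+q}1{\e\kappa}{-x-q},\qquad C=\mat\mu0{2q\kappa-1}{-\mu},\qquad b=\frac1{2(x-q)}.\]
The entries of $V(A)-B'+[C,B]=0$ say $V(q)=\mu$, $V(\mu)=\e^{-2}(2q^3+tq)$ and $\e V(\kappa)=1-2q\kappa$. The third equation follows from the first two. Differentiating $p^2=Q_0(q)$ gives
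\[V(r)=-\frac{q^2+2r(2q^3+tq)}{2\e p}.\qedhere\]
\end{proof}

\section{Approach via residues}\label{sec:res}

From now on $W$ denotes the function \eqref{W} on $N$, with $\rho=(1+r)/q$ for Painlev\'e III$_3$ and $\rho=r$ for Painlev\'e II. With $\zeta=x-q$ we have in both cases
\begin{equation}\label{app}
Q_1=-\frac p\zeta+2p\rho+O(\zeta),\qquad Q_2=\frac3{4\zeta^2}-\frac\rho\zeta+\rho^2+O(\zeta).
\end{equation}
Introduce the differential
\begin{equation}\label{xi}
\xi=\Big(\frac{Q_2}{2y}-\frac{Q_1^2}{8y^3}+\frac{Q_0''}{48y^3}\Big)dx,\qquad\xi_j=\oint_{\gamma_j}\xi.
\end{equation}
Its last term is the classical second-order WKB correction \cite{Du}.

\subsection{Isomonodromic flows in new co-ordinates}
\begin{prop}\label{wkb}
The functions $(z_i,\theta_j)$ are local co-ordinates on $N$, and the isomonodromic flows are
\[\frac{\partial}{\partial z_i}+\frac1\e\frac{\partial}{\partial\theta_i}+\sum_j\frac{\partial\xi_j}{\partial\theta_i}\frac{\partial}{\partial\theta_j}.\]
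\end{prop}

\begin{proof}
Let $V=h+\e^{-1}v$ be the lift of $\partial/\partial z_i$. It is a combination of the flows of Proposition \ref{iso} whose coefficients are functions on $M$, so $h,v,b$ are again independent of $\e$.

By \eqref{lax} we can solve $\Psi'=A\Psi$ and $V\Psi=B\Psi$ simultaneously. Then $V\psi=b\psi'+c\psi$ for a function $c$ independent of the solution. Comparing $(V\psi)''$ with $V(Q\psi)$ gives $c'=-\half b''$ and the classical identity $V(Q)=2Qb'+Q'b-\half b'''$. Equivalently,
\begin{equation}\label{fuchs}
V\big(\sqrt Q\big)=\big(b\sqrt Q\big)'-\frac{b'''}{4\sqrt Q}.
\end{equation}
Expand in powers of $\e$, with coefficients meromorphic on $\Sigma$:
\[\sqrt Q\,dx=\e^{-1}\lambda-\vartheta+\e\Big(\xi-\frac{Q_0''\,dx}{48y^3}\Big)+O(\e^2).\]
On the right of \eqref{fuchs} the first term has no periods and the second is $O(\e)$. Integrate over $\gamma_j$ and take the coefficients of $\e^{-1}$ and $\e^0$. Using $v(Q_0)=0$ and Remark \ref{shift}, we get
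\[v(\theta_j)=h(z_j)=\delta_{ij},\qquad h(\theta_j)=v(\xi_j).\]
The first relation shows that $(z,\theta)$ are co-ordinates and that $v=\partial/\partial\theta_i$. The second determines $h$.
\end{proof}

\subsection{Pleba\'nski function}
\begin{thm}\label{main}
Every vertical tangent vector $\delta$ on $N$ satisfies $\delta W=\langle\delta\vartheta,\xi\rangle$. Consequently the isomonodromic flows are given by \eqref{flows}.
\end{thm}

\begin{proof}
The first claim says that $\xi_2=\eta W_1$ and $\xi_1=-\eta W_2$, so the second follows from Proposition \ref{wkb}. To prove the first we apply \eqref{bil}. The expansions below also show that $\delta\vartheta$ and $\xi$ have no residues.

\emph{Poles of $\lambda$.} For Painlev\'e II the forms $\delta\vartheta$ and $\xi$ are $O(x^{-2})\,dx$ at $\infty_\pm$. For Painlev\'e III$_3$ they are $O(x^{-1/2})\,dx$ at $0$ and $O(x^{-3/2})\,dx$ at $\infty$. They are thus regular on $\Sigma$ at these points, which contribute nothing.

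\emph{Zeros of $Q_0$.} At a zero $a$ we use $y$ as a local parameter. Then $x$ is even in $y$ and $dx\sim2y\,dy/Q_0'(a)$, so
\[\int\delta\vartheta=-\frac{\delta Q_1(a)}{Q_0'(a)}\,y+O(y^3),\qquad
\xi=\Big(\frac{Q_0''(a)-6Q_1(a)^2}{24\,Q_0'(a)\,y^2}+O(1)\Big)dy.\]
The residue of the product is $\delta$ applied to the summand of \eqref{W} indexed by $a$.

\emph{The points $(q,\pm p)$.} These contribute equally, since both forms are anti-invariant. Put $\ell=Q_0'(q)/(2p^2)$ and $k=Q_0''(q)/p^2$, and write $\vartheta=\phi\,dx$. Near $(q,p)$,
\[\frac py=1-\ell\zeta+\big(\tfrac32\ell^2-\tfrac14k\big)\zeta^2+O(\zeta^3),\qquad\phi=\frac1{2\zeta}+\phi_0+\phi_1\zeta+O(\zeta^2).\]
From \eqref{app} we get $\phi_0=-\rho-\half\ell$ and
\[Q_2-\phi^2=\frac1{2\zeta^2}+\frac\ell{2\zeta}-\big(\phi_1+\rho\ell+\tfrac14\ell^2\big)+O(\zeta).\]
The first two terms of \eqref{xi} sum to $(Q_2-\phi^2)\,dx/(2y)$. Hence
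\begin{align*}
\xi&=\frac1{2p}\Big(\frac1{2\zeta^2}-\big(\phi_1+\rho\ell+\tfrac1{12}k\big)+O(\zeta)\Big)d\zeta,\\
\int\delta\vartheta&=-\frac{\delta q}{2\zeta}+(\delta\phi_0-\phi_1\,\delta q)\,\zeta+O(\zeta^2).
\end{align*}
In the residue of the product $\phi_1$ cancels. Using $\delta p=p\ell\,\delta q$ and $\delta\ell=(\half k-2\ell^2)\,\delta q$, the two points together contribute
\[\frac1{2p}\Big(\delta\phi_0+\big(\rho\ell+\tfrac1{12}k\big)\delta q\Big)=-\delta\Big(\frac\rho{2p}+\frac\ell{6p}\Big).\]
This is $\delta$ applied to the last two terms of \eqref{W}.
\end{proof}

\subsection{Behaviour near the zero section}
The zero section lies at $q=\infty$. In each example we will replace $(q,r)$ by co-ordinates $(u,w)$, where $u$ is a local parameter for $(q,p)\in\Sigma$ at infinity. They are algebraic versions of the co-ordinates $(v,w)$ of \cite{BDM}. We write $O_n$ for a quantity that is holomorphic near $u=w=0$ and vanishes there to order $n$ in $(u,w)$.

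\begin{lemma}\label{zero}
Suppose that $W$ descends to an odd function on $X^\#$. Suppose also that
\[\tilde\vartheta=u\,\partial_s\lambda+w\,\partial_H\lambda+O_2,\qquad W=u\,\partial_sS+w\,\partial_HS+O_2,\]
the first on compact sets avoiding the poles of $\lambda$, and the second for some local function $S$ on $M$. Then:
\begin{itemize}
\item[(a)] $W$ is regular along $\theta=0$, and $S$ is the function in \eqref{SJ};
\item[(b)] $W$ satisfies \eqref{heav};
\item[(c)] a function $F$ on $M$ has $\nabla^JdF=0$ if $h(u\,\partial_sF+w\,\partial_HF)=O_2$ for $h=h_s,h_H$.
\end{itemize}
\end{lemma}

\begin{proof}
For large $q$ the admissible cycles $\gamma_i$ can be chosen independently of $q$. So $\theta_i=u\,\partial_sz_i+w\,\partial_Hz_i+O_2$. By the inverse function theorem, $(s,H,u,w)$ are co-ordinates on $X$ near the zero section, which is $u=w=0$. This gives (a).

Let $h_1,h_2$ be the flows \eqref{flows} with $\e=\infty$. They commute because $h_s,h_H$ do. This says that the difference of the two sides of \eqref{heav} is independent of $\theta$. At $\theta=0$ the left side vanishes by (a), and the right side vanishes because $W$ is odd. This gives (b).

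Put $\dot F=\sum_j\theta_j\,\partial F/\partial z_j=u\,\partial_sF+w\,\partial_HF+O_2$. By \eqref{flows} and \eqref{SJ},
\[h_i(\dot F)=\sum_j\theta_j\,(\nabla^JdF)\Big(\frac{\partial}{\partial z_i},\frac{\partial}{\partial z_j}\Big)+O_2.\]
The $h_i$ are tangent to the zero section, so they preserve $O_2$. This gives (c).
\end{proof}

\section{First example: Painlev\'e III$_3$}\label{sec:three}

We prove Theorem \ref{thmIII}(i)--(iii). Put
\[f(x)=tx^2+Hx+1,\qquad D=H^2-4t,\qquad P=pq,\qquad n=\frac{f'(q)}{2P},\qquad m=2Pr+n.\]
Then $f(q)=qP^2$ and $(f')^2=4tf+D$.

\subsection{Pleba\'nski function}
At the two zeros $a$ of $f$ we have $f'(a)=\pm\sqrt D$ and $f(q)/(q-a)=\half(f'(q)+f'(a))$. Therefore
\[a^2Q_1(a)=m+\frac{f'(a)}{2P},\qquad a^3Q_0'(a)=f'(a),\qquad a^4Q_0''(a)=-H-5f'(a).\]
The powers of $a$ cancel in \eqref{W}. Summing over the two signs, the zeros contribute $(4m^3+2Hm)/D+3m/P^2+5/P$ to $24W$. The last two terms of \eqref{W} contribute $-12(1+r)/P-(4n/P-6)/P$. Thus
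\begin{equation}\label{WIII}
24W=\frac{4m^3+2Hm}D-\frac1P\Big(1+6r+\frac nP\Big).
\end{equation}
Since $4n^2=4tq+D/P^2$, we have $4m^3=32P^3r^3+48P^2nr^2+(4tq+D/P^2)(6Pr+n)$. Hence
\[24DW=32P^3r^3+48P^2nr^2+(24tq+4H)Pr+\frac{f'(q)^2-D}P.\]
The last term is $4tqP$, and $2Pn=2tq+H$. This is the formula in Theorem \ref{thmIII}(i).

The function $W$ has weight $-1$ for \eqref{weights}. It is odd, because $p\mapsto-p$ negates both $\vartheta$ and $W$. To see that it descends to $X^\#$, consider the involution
\[(q,P,r)\mapsto\big(1/(tq),\,-P,\,-r-\half\big).\]
The forms $\vartheta$ at a point and at its image correspond under the automorphism $(x,xy)\mapsto(1/(tx),-xy)$ of $\Sigma$. This automorphism commutes with $\sigma$, and acts trivially on $H_1(\Sigma,\bZ)$ because it preserves $\partial_H\lambda$. So the involution preserves the $e^{\theta_i}$, and is the deck transformation of the cover in Lemma \ref{hol}. It sends $n$ to $n-P$ and fixes $m$, so it preserves \eqref{WIII}.

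\subsection{Behaviour near the zero section}
For $(q,p)$ near $\infty\in\Sigma$ put
\[u=-1/P,\qquad w=-(1+2r)P.\]
Then $1+2r=uw$, and $P^2=tq+H+1/q$ gives $1/q=tu^2(1+O_2)$. Hence
\[x^2Q_1=-w+\frac{Px}{q-x}=-(utx+w)+O_3,\]
so $\vartheta=u\,\partial_s\lambda+w\,\partial_H\lambda+O_3$. From $n=P+u(\half H+1/q)$ we get $n/P=1+O_2$ and $m=\half Hu-w+O_3$. Now \eqref{WIII} gives
\[24W=\frac{H^2u-2Hw}D-u+O_3=-(u\,\partial_s+w\,\partial_H)\log D+O_3.\]
By Lemma \ref{zero} this proves (ii) and completes the proof of (i).

For $h=h_s,h_H$ we have $h(r)=0$, so $h(u)=-u\,h(\log P)$ and $h(w)=w\,h(\log P)$. By \eqref{h},
\[h_H(\log P)=\half u^2,\qquad h_s(\log P)=\half u^2\big((1+2r)tq-2r/q\big)=O_2.\]
Thus $h(u)$ and $h(w)$ are $O_3$, and Lemma \ref{zero}(c) gives (iii).\qed

\section{Second example: Painlev\'e II}\label{sec:two}

We prove Theorem \ref{thmII}(i)--(iii). Put $D=t^2-8H$ and $c_j=\sum_aa^j/Q_0'(a)^2$, summed over the four zeros of $Q_0$. The $c_j$ with $j$ odd vanish. Since $Q_0'(a)^2=4a^2D$,
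\begin{equation}\label{moments}
c_0=-\frac t{4HD},\qquad c_2=\frac1D,\qquad c_4=-\frac t{2D}.
\end{equation}

\subsection{Pleba\'nski function}
Write $Q_1(a)=p\,g_a$, where $g_a=2r+1/(q-a)$. Then \eqref{W} reads
\[\frac{12W}p=\sum_a\frac{Q_0(q)\,g_a^3-\half Q_0''(a)\,g_a}{Q_0'(a)^2}-\frac{6r}{Q_0(q)}-\frac{Q_0'(q)}{Q_0(q)^2}.\]
As a function of $q$, the sum has polar part $\big((q-a)^{-2}+6r(q-a)^{-1}\big)/Q_0'(a)$ at $q=a$. The last two terms cancel this. So $12W/p$ is a polynomial in $q$, and equals its polynomial part at $q=\infty$. We read this off from
\[\sum_a\frac1{Q_0'(a)^2(q-a)}=\frac{c_0}q+\frac{c_2}{q^3}+O(q^{-5})\]
and its first two derivatives:
\[\frac{12W}p=8c_0p^2r^3+12q(c_0q^2+tc_0+c_2)r^2+2(3c_0q^2+2tc_0+3c_2)r+c_0q.\]
By \eqref{moments} this is the formula in Theorem \ref{thmII}(i).

By Lemma \ref{hol}, $W$ is a meromorphic function on $X^\#$. It has weight $-1$ for \eqref{weights}. The forms $\tilde\vartheta$ at $(q,p,r)$ and $(-q,p,-r)$ correspond under $(x,y)\mapsto(-x,y)$, which acts as $-1$ on $H_1(\Sigma,\bZ)$. So these two points have opposite $\theta_i$, and the formula shows that $W$ is odd.

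\subsection{Behaviour near the zero section}
For $(q,p)$ near $\infty_+$ put
\[u=-1/q,\qquad w=p\,(\half u-r),\qquad R=pu^2=(1+tu^2+2Hu^4)^{1/2}=1+O_2.\]
Then $r=\half u+O_3$, and
\[Q_1=-2w+\frac{Rx}{1+ux}=x-(ux^2+2w)+O_2.\]
Thus $\tilde\vartheta=u\,\partial_s\lambda+w\,\partial_H\lambda+O_2$. The last two terms of \eqref{W} are $O_3$. The sum over zeros is holomorphic in $(u,w)$, and its constant term cancels under $a\mapsto-a$. Therefore
\[W=\sum_a\frac{(6a^2+2t)(ua^2+2w)}{24\,Q_0'(a)^2}+O_2=-\frac{t\,u}{24D}+\frac{(12H-t^2)\,w}{24HD}+O_2.\]
The linear part equals $-\frac1{48}(u\,\partial_s+w\,\partial_H)\log(H^2D)$. By Lemma \ref{zero} this proves (ii) and completes the proof of (i).

By \eqref{h}, both $h_H(\log p)=1/p^2$ and $h_s(\log p)=(q^2+rQ_0'(q))/(2p^2)$ are $O_2$. Hence
\[h_H(u)=0,\qquad h_H(w)=O_3,\qquad h_s(u)=ru^2=O_3,\qquad h_s(w)=\half Rr+O_3=\tfrac14u+O_3.\]
So $h_s$ and $h_H$ send $u$ and $w-\frac14tu$ into $O_3$. Lemma \ref{zero}(c), applied to $F=t$ and $F=H-\frac18t^2$, gives (iii).\qed

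\section{Tau functions}\label{sec:tau}

It remains to prove part (iv) of each theorem. The fields \eqref{h} are tangent to the threefold $Y^\#$ and lie in the kernel of $\Omega_\infty$. Hence $\Omega_\infty|_{Y^\#}=0$, and the choice of $\Theta_\infty$ in \eqref{prim} is possible.

Let $\delta$ be any tangent vector to $Y^\#$. By \eqref{bil},
\[2i\Theta_I(\delta)=\eta^{-1}(z_1\,\delta\theta_2-z_2\,\delta\theta_1)=\langle\lambda,\delta\vartheta\rangle=\sum\Res\Big(\delta\vartheta\int\lambda\Big).\]
This applies because $\lambda$ has no residues and those of $\vartheta$ are constant. At a zero of $Q_0$, the form $\delta\vartheta$ has at most a double pole and $\int\lambda$ can be chosen with a triple zero, so there is no contribution. At $(q,\pm p)$ we have $\delta\vartheta\sim\pm\half\,\delta q\,(x-q)^{-2}dx$, so these two points together contribute $p\,\delta q$. Only the poles of $\lambda$ remain.

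\subsection{Painlev\'e III$_3$ case}
On $Y^\#$ we have $\delta\vartheta=O(x^{-5/2})\,dx$ and $\int\lambda=O(x^{1/2})$ at $\infty$, so the residue there is zero. At $0$,
\[\vartheta=-\half\big(pq+O(x)\big)x^{-1/2}dx,\qquad\int\lambda=-2x^{-1/2}\big(1+O(x)\big).\]
Since $dx/x$ has residue $2$ at $0\in\Sigma$, the contribution is $2\,\delta(pq)$. Together with \eqref{Om0} and \eqref{weights} this gives
\[2i\Theta_I|_{Y^\#}=p\,dq+2\,d(pq),\qquad\Theta_0=4\,dH-H\,ds.\]
Substituting in \eqref{tau}, with $\eta=4\pi i$, proves Theorem \ref{thmIII}(iv).\qed

\subsection{Painlev\'e II case}
On $Y^\#$ the expansions at $\infty_\pm$ are
\[\vartheta=\pm\half\big(p\,x^{-3}+pq\,x^{-4}+O(x^{-5})\big)dx,\qquad\int\lambda=\pm\tfrac13x^3+O(x).\]
Each of the two points contributes $-\frac16\,\delta(pq)$. Together with \eqref{Om0} and \eqref{weights} this gives
\[2i\Theta_I|_{Y^\#}=p\,dq-\tfrac13\,d(pq),\qquad\Theta_0=\tfrac23\,t\,dH-\tfrac13\,H\,dt=\tfrac23\,d(tH)-H\,dt.\]
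Substituting in \eqref{tau}, with $\eta=2\pi i$, proves Theorem \ref{thmII}(iv).\qed

\end{document}
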